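\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{\bf Short Proofs of the Information Compression\\ Theorems for Dynamic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player in a dynamic game accumulates a long history and would rather act on a summary of it. Tang, Subramanian and Teneketzis (2024) found two conditions under which this is possible at equilibrium in a finite game. If the summaries are mutually sufficient information, some Bayes--Nash equilibrium and some sequential equilibrium use only the summaries. If they are unilaterally sufficient information, equilibria of this kind attain every Bayes--Nash and every sequential equilibrium payoff profile, respectively. We give short, self-contained proofs of all four statements under the original hypotheses. The main step is one forward induction, which shows that a player who compresses their information leaves the action values of all other players exactly unchanged. One backward induction then handles the player's own action values. Existence follows from Brouwer's theorem applied to a logit response map.
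\end{abstract}

\noindent\textbf{Keywords:} Dynamic Games, Asymmetric Information, Information State, Sequential Equilibrium

\section{Introduction}\label{sec:intro}
In a stochastic dynamic game with asymmetric information, a strategy prescribes behavior after every private history. The number of histories typically grows exponentially with time, so one looks for equilibria in which each player keeps only a recursively updated summary. Two questions follow. Does such an equilibrium exist, given that a deviating player may still use the whole history? And are any equilibrium payoffs lost?

\citet{tst} answered both questions for general finite games. They defined Mutually Sufficient Information (MSI), which guarantees existence, and Unilaterally Sufficient Information (USI), which guarantees that no payoff profile is lost. Each guarantee holds for Bayes--Nash Equilibrium (BNE) and for Sequential Equilibrium (SE). The hardest of the four theorems is that USI preserves SE payoffs. Our goal is a simpler proof of that theorem, and of the other three along with it.

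Section~\ref{sec:model} sets up the game and Section~\ref{sec:states} recalls MSI and USI. The theorems are stated in Section~\ref{sec:eq}, and Section~\ref{sec:disc} compares the two sets of proofs. Appendices~\ref{app:single} and~\ref{app:se} prove the standard facts that we need. Appendix~\ref{app:main} contains the main arguments.

\subsection{Related Literature}
For a single decision maker, \citet{derman} showed that a history-dependent policy in a Markov decision process can be replaced by a Markov policy with the same state-action distribution at each time. The new policy is the conditional law of the action given the state, and the proof is a forward induction. Our key lemma is their argument, run on a state chosen to suit the game. For information states in single-agent problems see \citet{ais}.

In games, the existence of equilibria that depend only on a summary of the past is familiar from Markov perfect equilibrium \citep{maskin}. \citet{lanctot} give conditions on an imperfect-recall abstraction under which regret minimization in the abstraction controls regret in the full game. \citet{teams} study the compression of private information in games among teams, and \citet{tst} build on that work.

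Two more of our ingredients are known. Obtaining a sequential equilibrium as a limit of logit fixed points is an idea of \citet{mp}; we restrict their map to compressed strategies. Appendix~\ref{app:se} is a form of the one-shot deviation principle \citep{hendon}. Belief-free descriptions of SE appear in \citet[Proposition~6]{kw}, \citet[Theorem~6.4]{mr} and \citet[Appendix~B]{tst}.

The closest work is \citet{tst} itself, which contains the only earlier proofs of the four theorems known to us. The model, definitions and theorems below are theirs. So are the averaged strategy \eqref{eq:avg}, the first two assertions of Lemma~\ref{lem:key}, and the deduction of Theorem~\ref{thm:usibne} from them. We also keep their plan of averaging along the sequence that approximates an SE, and their observation that an average of optimal mixed actions is optimal.

\subsection{Contributions}
The simplification has three parts.
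\begin{enumerate}
\item When player $i$ compresses, we track the system state, the summary of player $i$, and the \emph{full histories of the other players}. The law of this vector at each time is unchanged. This gives equality of all payoffs and of the other players' action values at once (Lemma~\ref{lem:key}).
\item We treat a player's own action values by a backward induction in the limit. No optimal control problem is solved, and no second definition of SE is needed (Theorem~\ref{thm:usise}).
\item We obtain both existence theorems from the fixed points of one explicit family of continuous maps (Theorems~\ref{thm:msibne} and~\ref{thm:msise}).
\end{enumerate}
Beyond elementary probability and analysis, the only result used without proof is Brouwer's theorem: a continuous map from a nonempty compact convex subset of $\mathbb{R}^d$ to itself has a fixed point.

\subsection{Notation}
Random variables are upper case and their values lower case. A superscript names a player, with $-i$ standing for the opponents of $i$, and a subscript names a time. The set of distributions on a finite set $\mathcal{A}$ is $\Delta(\mathcal{A})$. Probability and expectation under a strategy profile $g$ are $\Pr^g$ and $\E^g$. An identity between conditional probabilities is asserted only where the condition has positive probability. Inequalities between functions are pointwise, and $\|\cdot\|$ is the maximum norm.

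\section{Game Model and Objectives}\label{sec:model}
\subsection{Game Model}
Finitely many players act at times $t=1,\dots,T$. At time $t$ the system is in state $X_t$, and player $i$ knows a history $H_t^i$ and chooses an action $U_t^i\in\mathcal{U}_t^i$. The next state, the observations $Z_t=(Z_t^i)_i$ and the rewards $R_t=(R_t^i)_i$ are given by
\begin{equation}\label{eq:dyn}
(X_{t+1},Z_t,R_t)=f_t(X_t,U_t,W_t),\qquad H_{t+1}^i=(H_t^i,Z_t^i).
\end{equation}
The maps $f_t$ are fixed, and $(X_1,H_1),W_1,\dots,W_T$ are independent with fixed laws. All variables take finitely many values and $|R_t^i|\le1$. The observation $Z_t^i$ includes $U_t^i$, so players have perfect recall.

A strategy $g^i$ consists of maps $g_t^i\colon\mathcal{H}_t^i\to\Delta(\mathcal{U}_t^i)$. Players randomize independently, so that
\begin{equation}\label{eq:path}
\Pr^g(x_1,h_1,u_{1:t},w_{1:t})=\Pr(x_1,h_1)\prod_{s=1}^t\Big(\Pr(w_s)\prod_j g_s^j(u_s^j|h_s^j)\Big).
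\end{equation}
The payoff $J^i(g)=\E^g[\sum_t R_t^i]$ is therefore a polynomial in $g$. We write $J=(J^i)_i$.

A strategy is \emph{fully mixed} if it always gives every action positive probability. The set $\mathcal{H}_t^i$ consists of the histories that can occur under some profile. By \eqref{eq:path}, each of them has positive probability under every fully mixed profile $g$. For such $g$ define the action values
\[
Q_t^i[g](h,u)=\E^g\Big[\sum_{s=t}^T R_s^i\,\Big|\,H_t^i=h,\ U_t^i=u\Big].
\]
They lie in $[-T,T]$. They are continuous in $g$, being ratios of polynomials with positive denominators.

\begin{defn}[Bayes--Nash Equilibrium]
A profile $g$ is a BNE if $J^i(\sigma^i,g^{-i})\le J^i(g)$ for every player $i$ and every strategy $\sigma^i$.
\end{defn}

\begin{defn}[Sequential Equilibrium]\label{def:se}
Let $g$ be a profile and $Q$ a family of functions $Q_t^i\colon\mathcal{H}_t^i\times\mathcal{U}_t^i\to\mathbb{R}$. The pair $(g,Q)$ is an SE if it has two properties.
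\begin{enumerate}[(1)]
\item \emph{Sequential rationality:} for all $i,t,h$, the distribution $g_t^i(\cdot|h)$ is supported on maximizers of $Q_t^i(h,\cdot)$.
\item \emph{Consistency:} there are fully mixed profiles $g^n\to g$ with $Q[g^n]\to Q$.
\end{enumerate}
We then also call $g$ an SE, and we call $(g^n)$ an \emph{approximating sequence}.
\end{defn}

This is the definition with which \citet{tst} state their theorems. They show that it selects the same profiles as the definition of \citet{kw}. Our proofs do not use that fact, but Proposition~\ref{prop:kw} reproves it for completeness.

\subsection{Objectives}
Each player has a summary, updated through fixed maps:
\begin{equation}\label{eq:update}
K_1^i=\iota_1^i(H_1^i),\qquad K_{t+1}^i=\iota_{t+1}^i(K_t^i,Z_t^i).
\end{equation}
Thus $K_t^i=\kappa_t^i(H_t^i)$ for a fixed map $\kappa_t^i$, whose image we denote by $\mathcal{K}_t^i$. We take $K_{T+1}^i$ to be constant. A strategy of player $i$, or any other function of $h\in\mathcal{H}_t^i$, is \emph{$K^i$-based} if it depends on $h$ only through $k=\kappa_t^i(h)$. We then write $k$ in place of $h$ as its argument. A profile is \emph{$K$-based} if the strategy of each player $i$ is $K^i$-based.

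We ask whether $K$-based equilibria exist and which payoffs they attain. Deviations are never restricted to be $K^i$-based.

\section{Two Notions of Information State}\label{sec:states}

\begin{defn}\label{def:info}
The summary $K^i$ is an \emph{information state under $g^{-i}$} if, for every $t$, the quantities
\[
\Pr^{g^i,g^{-i}}(K_{t+1}^i=\cdot\mid H_t^i=h,U_t^i=u)\quad\text{and}\quad \E^{g^i,g^{-i}}[R_t^i\mid H_t^i=h,U_t^i=u]
\]
are given by functions of $(\kappa_t^i(h),u)$ that are the same for all $g^i$.
\end{defn}

\subsection{Mutually Sufficient Information}
\begin{defn}
The family $K=(K^i)_i$ is \emph{MSI} if each $K^i$ is an information state under $\rho^{-i}$ whenever $\rho^j$ is $K^j$-based for all $j\ne i$.
\end{defn}

\subsection{Unilaterally Sufficient Information}
\begin{defn}
The summary $K^i$ is \emph{USI} if there are probability kernels $F_t^{g^i}$, determined by $g^i$ alone, and $\Phi_t^{g^{-i}}$, determined by $g^{-i}$ alone, such that
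\begin{equation}\label{eq:usi}
\Pr^g(x_t,h_t^i,h_t^{-i}\mid k_t^i)=F_t^{g^i}(h_t^i|k_t^i)\,\Phi_t^{g^{-i}}(x_t,h_t^{-i}|k_t^i)
\end{equation}
for all $g$ and $t$, all $k_t^i$ with $\Pr^g(k_t^i)>0$, and all $x_t,h_t^i,h_t^{-i}$.
\end{defn}

Fix such kernels. The \emph{average} of a strategy $g^i$ is the $K^i$-based strategy
\begin{equation}\label{eq:avg}
\bar g_t^i(u|k)=\sum_{h\in\mathcal{H}_t^i}F_t^{g^i}(h|k)\,g_t^i(u|h).
\end{equation}
It does not depend on the opponents' strategies, and it is fully mixed if $g^i$ is. The next lemma is the core of the paper.

\begin{lemma}\label{lem:key}
Let $K^i$ be USI and let $g$ be any profile. Then
\begin{enumerate}[(1)]
\item $K^i$ is an information state under $g^{-i}$;
\item $J(\bar g^i,g^{-i})=J(g)$;
\item if $g$ is fully mixed, $Q^j[\bar g^i,g^{-i}]=Q^j[g]$ for every $j\ne i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given in Appendix~\ref{app:key}.
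\end{proof}

The reason is that $(X_t,H_t^{-i},K_t^i,U_t,R_t)$ has the same law under the two profiles at each single time $t$. An action value involves two times, that of the decision and that of the reward. But player $j$ remembers the decision when the reward arrives, so laws at single times are enough.

\section{Equilibria Based on Information States}\label{sec:eq}
The following are Theorems 1--4 of \citet{tst}, with the same numbering.

\subsection{Bayes--Nash Equilibrium}
\begin{thm}\label{thm:msibne}
Let $K$ be MSI. Then some BNE is $K$-based.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:exist}, as a consequence of Theorem~\ref{thm:msise}.
\end{proof}

\begin{thm}\label{thm:usibne}
Let every $K^i$ be USI. Then a payoff profile is attained by a BNE if and only if it is attained by a $K$-based BNE.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:bne}.
\end{proof}

Averaging all strategies changes neither the equilibrium payoffs nor the payoff of any deviation.

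\subsection{Sequential Equilibrium}
\begin{thm}\label{thm:msise}
Let $K$ be MSI. Then some SE is $K$-based.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:exist}.
\end{proof}

Under MSI a fully mixed $K$-based profile has $K$-based action values. The logit response to it is therefore $K$-based too, and the fixed point can be sought among $K$-based profiles.

\begin{thm}\label{thm:usise}
Let every $K^i$ be USI. Then a payoff profile is attained by an SE if and only if it is attained by a $K$-based SE.
\end{thm}
\begin{proof}
Given in Appendix~\ref{app:usise}.
\end{proof}

We average every strategy in an approximating sequence. By Lemma~\ref{lem:key}, a player's action values are affected only by that player's own averaging. In the limit, this averaging only moves probability among optimal actions, so it has no effect on the values either.

\section{Discussion}\label{sec:disc}
\subsection{Comparison with the Original Proofs}
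\citet{tst} prove Theorems~\ref{thm:usibne} and~\ref{thm:usise} through ten lemmas (their Appendices A, C.3 and C.5) and an equivalence between four definitions of SE (their Appendix~B). Their Policy Equivalence Lemma is also a forward induction, but it tracks the law of $K_t^i$ alone. The effect of averaging on an opponent must then be recovered separately. They do this with three lemmas, which rebuild the opponent's transition kernel and expected rewards from kernels indexed by pairs of players, and they then compare dynamic programs. Carrying $X_t$ and $H_t^{-i}$ through the induction removes all of these steps.

For the compressing player, they use action values defined by optimal continuation play, and so they need to pass between definitions of SE. We stay with Definition~\ref{def:se}, because sequential rationality supplies the maximum in the limit.

Their existence proofs build a best-response correspondence from a constrained dynamic program. They apply Kakutani's theorem and, several times, Berge's theorem, and for SE they then identify the values of that program with $Q[\rho]$. The logit map is single-valued and is written in terms of $Q[\rho]$ from the start.

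\subsection{Scope of Lemma~\ref{lem:key}}
Part (3) of the lemma fails for $j=i$. This is why Theorem~\ref{thm:usise} needs a further argument.

\begin{example}
A single player chooses $U_1,U_2\in\{0,1\}$ and observes only these actions. There is no state, $R_1=0$ and $R_2=U_2$. The constant summary is USI. Let $g$ choose $U_1$ uniformly and repeat it with probability $3/4$. Then $\bar g$ chooses both actions uniformly and independently. Both strategies earn $1/2$. However, the value of the first action $u$ is $1/4+u/2$ under $g$ and $1/2$ under $\bar g$. The law of $(U_1,U_2)$ also changes, so averaging need not preserve the law of the whole play.
\end{example}

\section{Conclusion}
Payoff preservation under USI rests on two inductions. A forward induction shows that a player's compression is invisible to the opponents. A backward induction shows that, at a sequential equilibrium, it also leaves the player's own action values intact. Existence under MSI needs only that the logit response preserves the class of compressed profiles.

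\appendix

\section{The Decision Problem of a Single Player}\label{app:single}
For a fully mixed profile $g$ and a function $v$ of player $i$'s history at time $t+1$, put
\begin{gather*}
V_t^i[g](h)=\sum_u g_t^i(u|h)\,Q_t^i[g](h,u),\qquad V_{T+1}^i[g]=0,\\
(B_t^i[g]\,v)(h,u)=\E^g\big[R_t^i+v(H_{t+1}^i)\mid H_t^i=h,\ U_t^i=u\big].
\end{gather*}

\begin{lemma}\label{lem:step}
Let $g$ be fully mixed and write $B=B_t^i[g]$.
\begin{enumerate}[(1)]
\item $Q_t^i[g]=B\,V_{t+1}^i[g]$, and $B$ does not depend on $g^i$.
\item If $v\le v'+c$ for a constant $c$, then $Bv\le Bv'+c$. Hence $\|Bv-Bv'\|\le\|v-v'\|$.
\item If $K^i$ is an information state under $g^{-i}$ and $v$ is $K^i$-based, then $Bv$ is $K^i$-based.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity in (1) is the tower property, since $H_{t+1}^i$ determines $(H_t^i,U_t^i)$. By perfect recall, the factors of \eqref{eq:path} that involve $g^i$ are determined by $(h_t^i,u_t^i)$. They cancel when we condition on this pair, so $B$ does not depend on $g^i$. Part (2) is monotonicity of conditional expectation. Part (3) is immediate from Definition~\ref{def:info}.
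\end{proof}

\section{Standard Properties of Sequential Equilibria}\label{app:se}
This appendix does not involve compression. The lemma is needed to pass from Theorem~\ref{thm:msise} to Theorem~\ref{thm:msibne}. The proposition is not needed for any of the four theorems.

\begin{lemma}\label{lem:sebne}
Every SE is a BNE.
\end{lemma}
\begin{proof}
Let $(g,Q)$ be an SE with approximating sequence $(g^n)$, and fix $i$. Sequential rationality gives $V_t^i[g^n](h)\to\max_uQ_t^i(h,u)$, so
\[
\varepsilon_n:=\max_{t,h,u}\big(Q_t^i[g^n](h,u)-V_t^i[g^n](h)\big)\longrightarrow0.
\]
For every fully mixed $\sigma^i$ we claim that
\begin{equation}\label{eq:dev}
V_t^i[\sigma^i,g^{n,-i}]\le V_t^i[g^n]+(T+1-t)\,\varepsilon_n .
\end{equation}
This is trivial at time $T+1$. If it holds at time $t+1$, then Lemma~\ref{lem:step}(1),(2) give
\[
Q_t^i[\sigma^i,g^{n,-i}](h,u)\le Q_t^i[g^n](h,u)+(T-t)\,\varepsilon_n\le V_t^i[g^n](h)+(T+1-t)\,\varepsilon_n,
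\]
and summing against $\sigma_t^i(u|h)$ gives it at time $t$. Take $t=1$ in \eqref{eq:dev}, take the expectation over $H_1^i$, and let $n\to\infty$. We obtain $J^i(\sigma^i,g^{-i})\le J^i(g)$. By continuity this extends from fully mixed $\sigma^i$ to all $\sigma^i$.
\end{proof}

To state the classical definition, draw the game as a tree. At each time the players move in a fixed order without seeing one another's current moves, and moves of nature that have probability zero are deleted. The information sets are the triples $(i,t,h)$, and a belief system $\mu$ puts a distribution on the nodes of each. For a given $(i,t,h)$, let $G(g,\mu)$ be the expectation of $\sum_{s\ge t}R_s^i$ when play starts at a node of this set drawn from $\mu$ and then follows $g$. It is a polynomial in $(g,\mu)$. Earlier rewards are fixed by the node and do not affect comparisons between strategies.

The pair $(g,\mu)$ is a \emph{Kreps--Wilson equilibrium} if two conditions hold. First, it is a limit of pairs $(g^n,\mu^n)$ in which $g^n$ is fully mixed and $\mu^n$ is derived from $g^n$ by Bayes' rule. Second, $G((\sigma^i,g^{-i}),\mu)\le G(g,\mu)$ at every $(i,t,h)$ and for every $\sigma^i$.

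\begin{prop}\label{prop:kw}
A profile $g$ is an SE if and only if $(g,\mu)$ is a Kreps--Wilson equilibrium for some $\mu$.
\end{prop}
\begin{proof}
Let $g$ be an SE with approximating sequence $(g^n)$. Along a subsequence, the Bayes beliefs $\mu^n$ converge to some $\mu$. By the cancellation in the proof of Lemma~\ref{lem:step}, player $i$'s Bayes beliefs do not depend on player $i$'s strategy. So $G((\sigma^i,g^{n,-i}),\mu^n)=V_t^i[\sigma^i,g^{n,-i}](h)$ for all fully mixed $\sigma^i$, including $g^{n,i}$. Letting $n\to\infty$ in \eqref{eq:dev} gives the required inequality for fully mixed $\sigma^i$, and continuity gives it for all $\sigma^i$.

Conversely, let $(g,\mu)=\lim(g^n,\mu^n)$ be a Kreps--Wilson equilibrium. Write $g\langle u\rangle$ for $g$ modified to play $u$ at $(i,t,h)$. Then
\[
Q_t^i[g^n](h,u)=G(g^n\langle u\rangle,\mu^n)\longrightarrow G(g\langle u\rangle,\mu)=:Q_t^i(h,u).
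\]
These limits are at most $G(g,\mu)$, and their mean under $g_t^i(\cdot|h)$ equals $G(g,\mu)$. Hence $g_t^i(\cdot|h)$ is supported on maximizers of $Q_t^i(h,\cdot)$.
\end{proof}

\section{Proofs of the Results in Sections~\ref{sec:states} and~\ref{sec:eq}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}
\begin{proof}
Put $S_t=(X_t,H_t^{-i},K_t^i)$. By \eqref{eq:dyn} and \eqref{eq:update},
\begin{equation}\label{eq:closed}
(S_{t+1},R_t)\text{ is a fixed function of }(S_t,U_t,W_t).
\end{equation}
Under every profile, $W_t$ has the same law and is independent of $(X_t,H_t,U_t)$. Condition \eqref{eq:usi} says that $H_t^i$ and $(X_t,H_t^{-i})$ are independent given $K_t^i$, with conditional laws $F_t^{g^i}$ and $\Phi_t^{g^{-i}}$. We use this once in each direction.

(1) Condition on $H_t^i=h$ and $U_t^i=u$, and let $k=\kappa_t^i(h)$. Then $(X_t,H_t^{-i})$ has law $\Phi_t^{g^{-i}}(\cdot|k)$, and the opponents draw their actions from $g_t^{-i}$. So the conditional law of $(S_t,U_t,W_t)$ is determined by $k$, $u$ and $g^{-i}$. By \eqref{eq:closed}, so is that of $(K_{t+1}^i,R_t^i)$.

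(2) Condition instead on $S_t=s_t=(x_t,h_t^{-i},k)$. Then $H_t^i$ has law $F_t^{g^i}(\cdot|k)$, so
\[
\Pr^g(u_t|s_t)=\sum_hF_t^{g^i}(h|k)\,g_t^i(u_t^i|h)\prod_{j\ne i}g_t^j(u_t^j|h_t^j)
=\bar g_t^i(u_t^i|k)\prod_{j\ne i}g_t^j(u_t^j|h_t^j).
\]
The right side is also the conditional law of $U_t$ given $S_t$ under $(\bar g^i,g^{-i})$. Thus, if $S_t$ has the same law under the two profiles, so does $(S_t,U_t,W_t)$, and by \eqref{eq:closed} so do $(S_t,U_t,R_t)$ and $S_{t+1}$. The law of $S_1$ does not depend on the profile. By induction,
\begin{equation}\label{eq:same}
(S_t,U_t,R_t)\text{ has the same law under $g$ and $(\bar g^i,g^{-i})$, for each $t$.}
\end{equation}
In particular, all expected rewards agree.

(3) Let $j\ne i$ and $\tau\le t$. By perfect recall, $(H_\tau^j,U_\tau^j)$ is a function of $(S_t,U_t)$. So by \eqref{eq:same}, $\E[R_t^j\mid h_\tau^j,u_\tau^j]$ is the same under the two profiles. Sum over $t=\tau,\dots,T$.
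\end{proof}

\subsection{Proof of Theorems~\ref{thm:msibne} and~\ref{thm:msise}}\label{app:exist}
\begin{proof}
Let $\rho$ be a fully mixed $K$-based profile. If $V_{t+1}^i[\rho]$ is $K^i$-based, then so is $Q_t^i[\rho]$, by MSI and Lemma~\ref{lem:step}(1),(3), and hence so is $V_t^i[\rho]$. By backward induction every $Q_t^i[\rho]$ is $K^i$-based. For $n\ge1$ we may therefore define a $K$-based profile $L_n(\rho)$ by
\[
L_n(\rho)_t^i(u|k)=\frac{\exp\big(nQ_t^i[\rho](k,u)\big)}{\sum_{u'}\exp\big(nQ_t^i[\rho](k,u')\big)}\ \ge\ \frac{e^{-2nT}}{|\mathcal{U}_t^i|}.
\]
The $K$-based profiles that satisfy this lower bound form a nonempty compact convex set, and $L_n$ maps it continuously into itself. Brouwer's theorem gives a fixed point $\rho^n$.

Along a subsequence, $\rho^n\to\rho$ and $Q[\rho^n]\to Q$, where $\rho^i$ and $Q^i$ are $K^i$-based. This is consistency. If $Q_t^i(k,u)<Q_t^i(k,u')$, then
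\[
\rho_t^{n,i}(u|k)\le\exp\Big(-n\big(Q_t^i[\rho^n](k,u')-Q_t^i[\rho^n](k,u)\big)\Big)\longrightarrow0 .
\]
This is sequential rationality. So $\rho$ is a $K$-based SE, and by Lemma~\ref{lem:sebne} it is a BNE.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:usibne}}\label{app:bne}
\begin{proof}
Let $g$ be a BNE and put $\bar g=(\bar g^i)_i$. Applying Lemma~\ref{lem:key}(2) to one player at a time gives, for every $i$ and $\sigma^i$,
\[
J^i(\sigma^i,\bar g^{-i})=J^i(\sigma^i,g^{-i})\le J^i(g)=J^i(\bar g).
\]
So $\bar g$ is a $K$-based BNE with the payoffs of $g$. The other direction is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:usise}}\label{app:usise}
\begin{proof}
Again one direction is trivial. For the other, let $(g,Q)$ be an SE with approximating sequence $(g^n)$. Let $\rho^n$ be the fully mixed profile obtained by averaging every strategy in $g^n$. Along a subsequence, $\rho^n$ converges to a $K$-based profile $\rho$. Lemma~\ref{lem:key}(2) gives $J(\rho^n)=J(g^n)$, so $J(\rho)=J(g)$. We show that $(\rho,Q)$ is an SE with approximating sequence $(\rho^n)$.

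Fix $i$ and write $B_t^n=B_t^i[g^n]$. Applying Lemma~\ref{lem:key}(3) to each opponent of $i$ in turn shows that $Q^i$, and hence $V^i$, is the same for the profiles $(\rho^{n,i},g^{n,-i})$ and $\rho^n$. By Lemma~\ref{lem:step}(1), the two sequences therefore satisfy recursions with the same operator:
\begin{equation}\label{eq:two}
Q_t^i[g^n]=B_t^n\,V_{t+1}^i[g^n],\qquad Q_t^i[\rho^n]=B_t^n\,V_{t+1}^i[\rho^n].
\end{equation}

\textbf{Claim:} For each $t$, the functions $V_t^i[g^n]$ and $V_t^i[\rho^n]$ converge to a common $K^i$-based limit $v_t$.

\textbf{Induction Base:} Take $v_{T+1}=0$.

\textbf{Induction Step:} Assume the claim at time $t+1$. By Lemma~\ref{lem:step}(2), both functions in \eqref{eq:two} differ from $B_t^nv_{t+1}$ by $o(1)$. The first converges to $Q_t^i$. Hence
\begin{equation}\label{eq:cons}
\lim_nQ_t^i[\rho^n]=\lim_nB_t^nv_{t+1}=Q_t^i .
\end{equation}
Each $B_t^nv_{t+1}$ is $K^i$-based, by Lemmas~\ref{lem:key}(1) and~\ref{lem:step}(3). So $Q_t^i$ is $K^i$-based.

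Suppose that $u$ does not maximize $Q_t^i(k,\cdot)$. Sequential rationality of $g$ gives $g_t^i(u|h)=0$ for every $h$ with $\kappa_t^i(h)=k$. Since $g^n$ is fully mixed, the weights in \eqref{eq:avg} are $\Pr^{g^n}(h|k)$, and they are carried by these histories. Therefore
\begin{equation}\label{eq:rat}
\rho_t^i(u|k)\le\lim_n\ \max_{h:\,\kappa_t^i(h)=k}g_t^{n,i}(u|h)=0 .
\end{equation}
Thus both $g_t^i$ and $\rho_t^i$ are supported on maximizers of $Q_t^i$. It follows that $V_t^i[g^n]$ and $V_t^i[\rho^n]$ both converge to $v_t(k)=\max_uQ_t^i(k,u)$. This proves the claim.

The induction has established \eqref{eq:cons} and \eqref{eq:rat} for every $i$ and $t$. These are the consistency and the sequential rationality of $(\rho,Q)$.
\end{proof}

\end{document}
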